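\documentclass[a4paper]{article}
\usepackage{latexsym,amssymb,amsfonts,amsmath}
\newtheorem{definition}{Def.}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{prop}[definition]{Proposition}

\newcommand{\mtt}{\mbox{\rm mTT}}
\newcommand{\mttdp}{\mbox{\rm mTT$^{dp}$}}
\newcommand{\emtt}{\mbox{\rm emTT}}
\newcommand{\emttdp}{\mbox{\rm emTT$^{dp}$}}
\newcommand{\cq}{\mbox{\rm Q(mTT)}}
\newcommand{\cqis}{\mbox{\rm Q(mTT)/$\simeq$}}
\newcommand{\cqdpis}{\mbox{\rm Q(mTT$^{dp}$)/$\simeq$}}
\newcommand{\val}{\rightsquigarrow}
\newcommand{\props}{\mathsf{prop_s}}
\newcommand{\pone}{{\cal P}(1)}
\newcommand{\No}{\mathsf{N_0}}
\newcommand{\Ni}{\mathsf{N_1}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Ap}{\mathsf{Ap}}
\newcommand{\El}{\mathit{El}}
\newcommand{\List}{\mathit{List}}
\newcommand{\true}{\mathsf{true}}
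\newcommand{\cons}{\mathsf{cons}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of validity for the minimalist two-level foundation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of Maietti's theorem that the extensional level of the
minimalist foundation is valid in the quotient model over its intensional level.

The original proof builds a system of substitution morphisms and canonical
isomorphisms, and has to show that this system is coherent.
We use instead a single relation between elements of different setoids, which
compares functions by their graphs and equivalence classes by their members.
It is an equivalence relation under no hypotheses at all, and every coherence
condition follows from this fact.

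The model and the meaning of the constructors are unchanged, and nothing is
added to the intensional level.
\end{abstract}

\section{Introduction}

In \cite{MS05} Maietti and Sambin proposed to found constructive mathematics on
two theories at once: an extensional one in which proofs are written, and an
intensional one in which they become programs.
Maietti \cite{Mai09} supplied such a pair, \emtt\ and \mtt, together with the
theorem that joins them: \emtt\ is valid in a model of setoids over \mtt.
She proved the same for the extensions \emttdp\ and \mttdp.
Here we give a simpler proof of both statements.

{\bf The difficulty.}
If $a=b\in A$ holds in \emtt, then $B(a)$ and $B(b)$ are {\it equal} types.
The corresponding setoids are only {\it isomorphic}. So the interpretation must
insert isomorphisms into terms, and the result must not depend on where and how
they are inserted.

In \cite{Mai09} each type former is equipped with substitution morphisms subject
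to four laws. A class of {\it canonical isomorphisms} is singled out, and a
simultaneous induction shows that they compose, have canonical inverses and are
unique. The notion is then extended to contexts, and the judgements of \mtt\ are
replaced by versions up to isomorphism. Validity is finally proved from a
substitution lemma up to isomorphism and from the categorical structure of the
model. Canonical isomorphisms are also the method of the later interpretations of
\emtt\ and its variants in \cite{CM24,MS25}.

{\bf One equality.}
We describe setoids by finite {\it codes}, and define a proposition $z\approx z'$
of \mtt\ for elements of {\it any} two codes. Two functions are related if they
have the same graph, and two classes if they have the same members.
Since the definition mentions no transport, it is immediately reflexive,
symmetric and transitive, even for families not yet known to respect equality.
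All the isomorphisms we need satisfy $z\approx c(z)$.
Hence any two parallel composites of them are equal, and no coherence theorem is
left to prove.

{\bf Common values.}
We let an expression of \emtt\ have many {\it values} in \mtt, closed under
isomorphism, and read an equality judgement as saying that its two sides have a
value in common. Substitution then holds on the nose, and each congruence rule has
the same proof as the rule it accompanies. A single lemma, stating that the values
of an expression in related environments are related, shows at once that families
respect equality, that terms respect equality, and that the choices made are
irrelevant.

{\bf Earlier work.}
The ingredients have well-known sources.
Comparing families by mutual matching is Aczel's equality of iterative sets
\cite{Acz78}. Palmgren \cite{Pal19} uses it to avoid coherence problems, by
embedding all setoids in Aczel's type $V$.
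A heterogeneous equality of elements, a structural equality of types and coercions
related to the identity are the basis of observational type theory \cite{AMS07}.
Interpreting raw expressions first and proving definedness later is Streicher's
method \cite{Str91}. Our Lemma~\ref{unique} is an analogue of the lemma by which
Oury \cite{Our05} and Winterhalter, Sozeau and Tabareau \cite{WST19} compare two
translations of one term. Like Hofmann \cite{Hof97}, they have function
extensionality and uniqueness of identity proofs in the target theory.

The closest work is that of Pitts \cite{Pit26}, who interprets extensional type
theory with universes by means of heterogeneous equalities and a relational
semantics. His setoid universes are inductive-recursive, and symmetry and
transitivity of his equalities are conditional on equality of the indices.
Neither these universes nor $V$ are available in \mtt. Our observation is that
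\emtt\ does not need them: each of its types has a fixed finite shape, so Aczel's
equality can be written out shape by shape within \mtt, and is small on sets.

One can also avoid transport by using non-dependent carriers with partial
equivalence relations \cite{Hof95,RRB23}. But a function on a subset is then
represented by a function on the whole carrier, which is not how the quotient
model represents it. We keep the dependent products of that model.

{\bf Summary.}
The proof has three steps:
\begin{list}{-}{}
\item we define $\approx$ and construct coercions (section~\ref{codes});
\item we define values, and show that they are unique up to $\approx$
 (section~\ref{values});
\item we check the rules of \emtt, and read the outcome in the quotient model
 (section~\ref{valid}).
\end{list}
From \cite{Mai09} we take only definitions.

\section{The intensional level \mtt}

The rules of both levels are those in the appendices of \cite{Mai09}.
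We recall what the proof relies on.

Types come in four {\it kinds}: collections, sets, propositions and small
propositions. Every type is a collection, and a small proposition is both a set
and a proposition. Sets are closed under $\No$, $\Ni$, $\Sigma$, $\Pi$, $+$ and
$\List$. Propositions are those of intuitionistic predicate logic with equality,
and they are small when quantifiers and equalities range over sets.
Collections are closed under $\Sigma$. They include the collection $\props$ of
small propositions and, for each set $A$, the function collection
$A\rightarrow\props$, which we regard as a $\Pi$-type.
The extension \mttdp\ has dependent products of arbitrary collections.

The eliminators of $\No$, $\Ni$, $\Sigma$, $+$ and $\List$ act towards all
collections. So we may prove propositions by induction and define small
propositions by recursion. Propositions eliminate only towards propositions, and
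we never extract a term from an existential statement.
Of definitional equality we use only the $\beta$-rules and the rules for replacing
equal terms in a term or in a type. In particular we do not use the $\xi$-rule.

A proposition is {\it provable over} a context $\Delta$ if it has a proof-term
under $\Delta$. Since $\Delta$ may contain hypotheses, a statement established for
all contexts can be used under assumptions. We write $\top$ for
$\bot\rightarrow\bot$.

\section{The extensional level \emtt}

The calculus \emtt\ has the same four kinds and the same formers
$\No,\Ni,\Sigma,\Pi,+,\List$, now with the $\eta$-rule for $\Pi$ and with
congruence rules for all constructors. The other differences are as follows.
\begin{list}{-}{}
\item Any two proofs of a proposition are equal, and an inhabited proposition has
 the proof $\true$. The logical rules are stated for judgements $\true\in B$.
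\item Propositional equality is $\Eq(A,a,b)$. It is reflexive, and
 $\true\in\Eq(A,a,b)$ yields $a=b\in A$.
\item There are quotients $A/S$ of sets by small equivalence relations. The
 judgements $[a]=[b]\in A/S$ and $\true\in S(a,b)$ yield each other.
 If $l(x)\in L([x])$ for $x\in A$, and $l(x)=l(y)$ under the assumption $S(x,y)$,
 then $\El_Q(p,l)\in L(p)$ for $p\in A/S$, and $\El_Q([a],l)=l(a)$.
\item The collection $\props$ is replaced by $\pone$, which has an element $[B]$
 for each small proposition $B$. For small $B,C$ the judgements $[B]=[C]\in\pone$
 and $\true\in B\leftrightarrow C$ yield each other. The proposition
 $\Eq(\pone,U,V)$ is small, and $U=[\Eq(\pone,U,[\top])]$.
 For a set $B$ there is a collection $B\rightarrow\pone$, which we regard as
 $\Pi_{x\in B}\pone$.
\end{list}
The extension \emttdp\ has dependent products and effective quotients of arbitrary
collections.

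An {\it expression} is a raw type or term of these calculi. As usual, the context
of a rule without premises is assumed to be well formed, and raw terms are
annotated with their types (see \cite{Str91,MS25}). We use only two annotations:
the domain in $\lambda x^B.c$ and the quotient in $[a]_{A/S}$.

\section{The quotient model}

We first recall the model of \cite{Mai09}. An object of \cq\ is a setoid, that is,
a collection of \mtt\ (its {\it support}) with an equivalence relation. An arrow is
a term respecting the relations, and pointwise equivalent terms give the same
arrow.

An {\it extensional dependent type} over a context of such types, with variables
$\bar x$, is a family of setoids $B(\bar x)$ with {\it substitution morphisms}
$\sigma:B(\bar x)\rightarrow B(\bar x')$, given under the hypotheses
$x_1=x_1'$, $\sigma(x_2)=x_2',\dots$ These preserve equality, do not depend on the
proofs of the hypotheses, and satisfy the identity and composition laws, all up to
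the equality of the setoids. It is a set if its support is a set and its equality
is small, and a (small) proposition if its support is one and its equality is
trivial. An {\it extensional term} is a term $t(\bar x)\in B(\bar x)$ with
$\sigma(t(\bar x))=t(\bar x')$ under the same hypotheses.

The type formers act as follows. The types $\No$ and $\Ni$ have the identity
relation, and $\pone$ is $\props$ with $\leftrightarrow$. Equality in $+$ and
$\List$ is componentwise. So is equality in $\Sigma$, after applying $\sigma$ to
the second component. An element of $\Pi$ is a function paired with a proof that
it is extensional,\footnote{We do not distinguish provably equivalent ways of
saying that a function is extensional. Passing from one to another changes only the
proof component, which equality ignores.}
and equality is pointwise. A quotient keeps the support and takes the given
relation as its equality.

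The {\it canonical isomorphisms} are generated, up to equality, from the identities
of $\No$, $\Ni$, $\props$ and the maps between equivalent propositions. Canonical
isomorphisms $\tau_1,\tau_2$ between components, whose substitution morphisms must
be canonical too, induce
$$\langle x,y\rangle\mapsto\langle\tau_1x,\tau_2y\rangle\ \mbox{ on }\Sigma,
\qquad
h\mapsto\lambda x'.\,\sigma(\tau_2(h(\tau_1^{-1}x')))\ \mbox{ on }\Pi,$$
and the componentwise maps on $+$ and $\List$. On quotients they act through
representatives. In \cqis\ objects and arrows are identified along canonical
isomorphisms. A context $\Gamma$ is sent there to the iterated sum $Sig(\Gamma)$ of
its types, starting from $\Ni$. The interpretation $Int$ sends a type $A$ to the
projection $Sig(\Gamma,A)\rightarrow Sig(\Gamma)$, and a term to the corresponding
section.

The same definitions apply to \mttdp. We treat the two cases together.

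\subsection{Codes and their equalities}\label{codes}

\begin{definition}[codes]\label{defcode}\rm
By induction on height we define the {\it codes} $X$ over a context $\Delta$ of
\mtt, their supports $|X|$, and for any two codes $X,X'$ a proposition
$z\approx z'$ in the variables $z\in|X|$ and $z'\in|X'|$.
We write $x\in X$ for $x\in|X|$. The codes and their supports are
$$\begin{array}{l|l}
P\quad\mbox{(a proposition of \mtt)} & P\\[2pt]
\No,\quad\Ni,\quad\Omega & \No,\quad\Ni,\quad\props\\[2pt]
X+Y,\quad\List(X) & |X|+|Y|,\quad\List(|X|)\\[2pt]
\Sigma_{x\in X}Y & \Sigma_{x\in|X|}|Y|\\[2pt]
\Pi_{x\in X}Y & \Sigma_{h\in\Pi_{x\in|X|}|Y|}\ \forall_{x,x'\in X}\,
   (x\approx x'\rightarrow \Ap(h,x)\approx\Ap(h,x'))\\[2pt]
X/R & |X|
\end{array}$$
In $\Sigma$ and $\Pi$ the code $Y$ is over $\Delta,x\in X$. In $X/R$ the
proposition $R(x,y)$ must be provably an equivalence relation on $|X|$.
A {\it set code} is one built without $\Omega$ and with all its propositions $P$
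and $R$ small. We form $+$ and $\List$ only from set codes. Over \mtt, but not over
\mttdp, we also require that $X/R$ be a set code, and that in $\Pi_{x\in X}Y$ the
code $X$ be a set code and $Y$ a set code or $\Omega$.

For $f$ in a $\Pi$-code we put $f\cdot x\equiv\Ap(\pi_1f,x)$. We write $[x]$ for an
element $x$ of $X$ when it is regarded as an element of $X/R$.
If two codes have different outermost constructors, $z\approx z'$ is $\bot$; here
all propositions count as one constructor. Otherwise it is defined as follows,
with primes for the components of the second code.
\begin{list}{-}{}
\item For propositions, $\No$ and $\Ni$ it is $\top$. For $\Omega$ it is
 $z\leftrightarrow z'$.
\item For $\Sigma$ it is $\pi_1z\approx\pi_1z'\,\wedge\,\pi_2z\approx\pi_2z'$.
\item For $+$ and $\List$ it is defined by recursion. Both
 $\inl(x)\approx\inl(x')$ and $\inr(x)\approx\inr(x')$ are $x\approx x'$;
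 $\epsilon\approx\epsilon$ is $\top$; $\cons(s,x)\approx\cons(s',x')$ is
 $s\approx s'\wedge x\approx x'$; and different constructors give $\bot$.
\item For $\Pi$, the proposition $f\approx f'$ says that the graphs agree:
 $$\forall_{x\in X}\exists_{x'\in X'}(x\approx x'\wedge f\cdot x\approx f'\cdot x')
 \ \wedge\
 \forall_{x'\in X'}\exists_{x\in X}(x\approx x'\wedge f\cdot x\approx f'\cdot x').$$
\item For quotients, $[x]\approx[x']$ says that the classes agree:
 $$\begin{array}{l}
 \forall_{y\in X}\,(R(x,y)\rightarrow\exists_{y'\in X'}(R'(x',y')\wedge y\approx y'))
 \ \wedge\\[2pt]
 \forall_{y'\in X'}\,(R'(x',y')\rightarrow\exists_{y\in X}(R(x,y)\wedge y\approx y')).
 \end{array}$$
\end{list}
\end{definition}

The same induction shows that the support of a set code is a set, and that
$\approx$ between set codes is small. This justifies the recursions for $+$ and
$\List$. For $+$ we eliminate twice towards $\props$. For $\List$ we recurse on the
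first list towards $\List(|X'|)\rightarrow\props$ and distinguish cases on the
second. Codes, supports and $\approx$ commute with substitution in \mtt.

\begin{lemma}\label{equiv}
For elements $z,z',z''$ of any three codes, the following are provable:
$$z\approx z,\qquad z\approx z'\rightarrow z'\approx z,\qquad
z\approx z'\wedge z'\approx z''\rightarrow z\approx z''.$$
\end{lemma}
\pf
By induction on height. If the outermost constructors differ, a hypothesis is
$\bot$. The base codes are clear. For $\Sigma$, $+$ and $\List$ we argue
componentwise, by cases for $+$ and by list induction for $\List$.
For $\Pi$ and quotients, reflexivity holds because each element matches itself,
symmetry exchanges the two conjuncts, and transitivity follows by matching twice in
succession.
\eop

We use this lemma from now on without mention.
The {\it shape} of a code is its tree of constructors, with the propositions $P$
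and $R$ left blank.

\begin{definition}[equality of codes]\rm
For codes of the same shape we define a proposition $\cong$ by recursion.
For $\No$, $\Ni$ and $\Omega$ it is $\top$, and for propositions it is
$\leftrightarrow$. For $+$ and $\List$ it says that corresponding components are
related by $\cong$. For $\Sigma$ and $\Pi$ it is
$$X\cong X'\ \wedge\ \forall_{x\in X}\forall_{x'\in X'}\,
(x\approx x'\rightarrow Y(x)\cong Y'(x')),$$
and for quotients it is
$$X\cong X'\ \wedge\ \forall_{x,y\in X}\forall_{x',y'\in X'}\,
(x\approx x'\wedge y\approx y'\rightarrow(R(x,y)\leftrightarrow R'(x',y'))).$$
A {\it coercion} from $X$ to $X'$ is a term $c(z)\in X'\ [\Delta,z\in X]$ such that
$z\approx c(z)$ is provable.
\end{definition}

Any two coercions from $X$ to $X'$ are pointwise related by $\approx$, a composite
of coercions is a coercion, and coercions in opposite directions are mutually
inverse up to $\approx$. These remarks are all the coherence we need.

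\begin{lemma}\label{coe}
\begin{enumerate}
\item If $X\cong X'$ is provable, there are coercions from $X$ to $X'$ and back.
\item The relation $\cong$ is provably symmetric and transitive.
\item If $X/R\cong X'/R'$ and $x\approx x'$, then $[x]\approx[x']$.
 If $X/R\cong X/R$, then $[x]\approx[y]\leftrightarrow R(x,y)$.
\end{enumerate}
\end{lemma}
\pf
Symmetry follows from that of $\approx$ by induction on the shape. So for 1 it is
enough to construct one coercion, again by induction on the shape.

For $\No$, $\Ni$ and $\Omega$ take the identity. For propositions apply the given
implication. For $+$ and $\List$ apply the coercions of the components, and verify
$z\approx c(z)$ by cases or by list induction. In the remaining cases let
$c_1:X\rightarrow X'$ and $c_1^-:X'\rightarrow X$ be coercions between the first
components.

For $\Sigma$, the proposition $Y(x)\cong Y'(c_1x)$ is provable over
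$\Delta,x\in X$. It gives a coercion $c_2(x,-)$, and we put
$c(z)\equiv\langle c_1(\pi_1z),c_2(\pi_1z,\pi_2z)\rangle$.

For $\Pi$, the proposition $Y(c_1^-x')\cong Y'(x')$ is provable over
$\Delta,x'\in X'$. It gives a coercion $c_2(x',-)$, and for $f\in\Pi_{x\in X}Y$ we
put $h(x')\equiv c_2(x',f\cdot c_1^-x')$. Since $f$ is extensional,
$$x\approx x'\ \rightarrow\ f\cdot x\approx h(x').$$
Taking $x\equiv c_1^-x'$ we see that $x'\approx x''$ implies
$h(x')\approx h(x'')$. So $\lambda x'.h(x')$, paired with this proof, is an element
$c(f)$. The displayed implication gives $f\approx c(f)$, with witnesses $c_1x$ and
$c_1^-x'$.

For quotients, suppose $x\approx x'$. Then $R(x,y)$ implies $R'(x',c_1y)$, and
$R'(x',y')$ implies $R(x,c_1^-y')$. Hence $[x]\approx[x']$. This proves the first
part of 3, and shows that $[x]\mapsto[c_1x]$ is a coercion.

Transitivity of $\cong$ follows by induction on the shape. For $\Sigma$, $\Pi$ and
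quotients, given $x\approx x''$ in the first and third codes, we pass through
$c_1x$ in the second, and likewise for $y\approx y''$.

It remains to prove the second part of 3. If $R(x,y)$, then $R(x,-)$ and $R(y,-)$
are equivalent, so $[x]\approx[y]$. Conversely, if $[x]\approx[y]$, then $R(x,x)$
gives $y'$ with $R(y,y')$ and $x\approx y'$. By $X/R\cong X/R$ we get $R(y,x)$, and
hence $R(x,y)$.
\eop

\subsection{The interpretation of \emtt}\label{values}

An {\it element} $t:X$ over $\Delta$ is a code $X$ with a term $t\in|X|\ [\Delta]$.
An {\it environment} $\rho$ over $\Delta$ assigns elements to finitely many
variables of \emtt. We write $\rho,x:X$ for the environment over $\Delta,x\in X$
that also sends a new variable $x$ to $x:X$.

\begin{definition}[values]\label{defval}\rm
The relation $e\val v$, read ``$v$ is a {\it value} of the expression $e$ in
$\rho$'', is generated by the clauses below. Values of types are codes, and values
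of terms are elements. A clause applies only if its result is a well-formed code or
element. The environment is $\rho$ unless another is named.

\smallskip\noindent{\bf Types.}
\begin{list}{-}{}
\item $\No\val\No$, $\ \Ni\val\Ni$, $\ \pone\val\Omega$ and $\bot\val\bot$.
\item If $B\val X$, then $\List(B)\val\List(X)$. If also $C\val Y$, then
 $B\circ C\val X\circ Y$, where $\circ$ is one of $+,\wedge,\vee,\rightarrow$.
\item If $B\val X$, and $C\val Y$ in $\rho,x:X$, then
 $K_{x\in B}C\val K_{x\in X}Y$, where $K$ is one of $\Sigma,\Pi,\exists,\forall$.
\item If $B\val X$, and $S\val R$ in $\rho,x:X,y:X$, then $B/S\val X/R$.
\item If $B\val X$, $a\val t:X$ and $b\val u:X$, then
 $\Eq(B,a,b)\val(t\approx u)$.
\end{list}
For the connectives and quantifiers, the values combined must be propositions,
apart from the domain of a quantifier.

\smallskip\noindent{\bf Terms.}
\begin{list}{-}{}
\item $x\val\rho(x)$, and $\true\val p:P$ for every proof $p$ of a proposition $P$.
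\item If $B\val P$ with $P$ a small proposition, then $[B]\val P:\Omega$.
\item If $B\val X$, and $c\val u:Y$ in $\rho,x:X$, then
 $\lambda x^B.c\val\langle\lambda x.u,p\rangle:\Pi_{x\in X}Y$ for every proof $p$
 that $\lambda x.u$ is extensional.
\item If $f\val t:\Pi_{x\in X}Y$ and $b\val u:X$, then
 $\Ap(f,b)\val t\cdot u:Y(u)$.
\item If $B/S\val X/R$ and $a\val t:X$, then $[a]_{B/S}\val[t]:X/R$.
\item If $p\val[t]:X/R$, and $l\val u(x):Z(x)$ in $\rho,x:X$, and
 $R(x,y)\rightarrow u(x)\approx u(y)$ is provable, then
 $\El_Q(p,l)\val u(t):Z(t)$.
\item Each constructor and eliminator of $\No,\Ni,\Sigma,+,\List$ is sent to its
 namesake in \mtt, by the typing rule of the latter with codes in place of types.
 For instance, $\langle b,c\rangle\val\langle t,u\rangle:\Sigma_{x\in X}Y$ if
 $b\val t:X$ and $c\val u:Y(t)$. Likewise, for a code $Z$ over
 $\Delta,z\in\List(X)$,
 $$\El_{\List}(s,a,l)\val\El_{\List}(t,u,w):Z(t)$$
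 if $s\val t:\List(X)$, $a\val u:Z(\epsilon)$, and $l\val w:Z(\cons(x,y))$ in
 $\rho,\,x:\List(X),\,y:X,\,z:Z(x)$.
\end{list}

\noindent{\bf Closure.} Suppose that $X\cong X'$ is provable. If $A\val X$, then
$A\val X'$. If $a\val t:X$ and $t\approx t'$ is provable, with $t'\in X'$, then
$a\val t':X'$.
\end{definition}

These are the clauses of the interpretation in \cite{Mai09}. The closure clause
accounts for its corrections by canonical isomorphisms and for the passage to
equivalence classes in \cqis, as Proposition~\ref{model} will confirm.

A value is {\it direct} if its last clause is not closure. An expression that has
a value has a direct one, and a direct value of a compound type comes with values
of its constituents. The shape of a value of a type $A$ is determined by $A$.

\begin{lemma}[substitution]\label{subst}
Let $e\val v$ in an environment $\rho$ over $\Delta$.
\begin{enumerate}
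\item If $\theta$ is a substitution of \mtt\ for the variables of $\Delta$, for
 example a weakening, then $e\val v\theta$ in $\rho\theta$.
\item Let $s$ assign terms of \emtt\ to the free variables $x$ of $e$, and let
 $\rho'$ be an environment over $\Delta$ in which $s(x)\val\rho(x)$ for all of
 them. Then $e[s]\val v$ in $\rho'$.
\end{enumerate}
In particular, if $e\val v(x)$ in $\rho,x:X$ and $b\val t:X$ in $\rho$, then
$e[b/x]\val v(t)$ in $\rho$.
\end{lemma}
\pf
The clauses consult $\rho$ only on free variables, and they are stable under
substitution in \mtt. This gives 1. For 2 we use induction on the generation of
$e\val v$. The clause for variables is the hypothesis, and every other clause is
applied again. Under a binder we extend $s$ by the identity, and the hypothesis
persists by 1.
\eop

Call two codes {\it related} if $X\cong X'$ is provable, and two elements
{\it related} if $t\approx t'$ is provable.

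\begin{lemma}[uniqueness]\label{unique}
Let $\rho,\rho'$ be environments over $\Delta$ that assign related elements to each
free variable of $e$. If $e\val v$ in $\rho$ and $e\val v'$ in $\rho'$, then $v$
and $v'$ are related.
\end{lemma}
\pf
By induction on $e$. By symmetry and transitivity we may assume that both values
are direct, so that they come from the same clause. We use primes for the data of
the second value.

Suppose that an argument of $e$ lies under a binder, and has values $w(x)$ in
$\rho,x:X$ and $w'(x')$ in $\rho',x':X'$. Move both to the context
$\Delta,x\in X,x'\in X',d\in x\approx x'$ by Lemma~\ref{subst}. The induction
hypothesis then says that
$$w(x)\mbox{ and }w'(x')\mbox{ are related under the hypothesis }x\approx x'.
\eqno(*)$$
The same holds for several bound variables.

{\it Types.} For $\No,\Ni,\pone,\Sigma,\Pi,+,\List$ and quotients, the induction
hypotheses are the definition of $\cong$. Falsum and the connectives preserve
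equivalence. For the quantifiers use $(*)$ and the coercions between $X$ and $X'$.
For $\Eq$, the relations $t\approx t'$ and $u\approx u'$ give
$t\approx u\leftrightarrow t'\approx u'$.

{\it Variables and constructors.} Variables are covered by the hypothesis. For
$\true$, $\star$, $[B]$, pairs, $\inl$, $\inr$, $\epsilon$ and $\cons$, the
induction hypotheses are the definition of $\approx$. For $[a]_{B/S}$ use
Lemma~\ref{coe}(3). For $\lambda x^B.c$ we have $X\cong X'$. The coercions match
the two domains, and by $(*)$ they match the two graphs.

{\it Application.} We have $t\approx t'$ and $u\approx u'$. The first gives
$x'\in X'$ with $u\approx x'$ and $t\cdot u\approx t'\cdot x'$. Then
$x'\approx u'$, and $t'\cdot x'\approx t'\cdot u'$ because $t'$ is extensional.

{\it Elimination of quotients.} From $[t]\approx[t']$ and $R(t,t)$ we get $y'$ with
$R'(t',y')$ and $t\approx y'$. Then $u(t)\approx u'(y')\approx u'(t')$, by $(*)$
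and by the side condition of the clause.

{\it The other eliminators.} For $\No$, an element of $\No$ proves any proposition.
For $\Ni$, $\Sigma$, $+$ and $\List$ we prove in \mtt
$$\forall_{z}\forall_{z'}\,
(z\approx z'\rightarrow\El(z,\dots)\approx\El(z',\dots))$$
by elimination on $z$ and then on $z'$. If the constructors differ, the hypothesis
is $\bot$. If they agree, their arguments are related and both sides compute to the
corresponding branches, which are related by $(*)$. For $\cons$, the hypothesis of
the list induction supplies the relation between the two recursive calls.
\eop

\begin{cor}\label{choice}
Fix an environment, and let $X$ be a value of $A$.
\begin{enumerate}
\item Any two values of $A$ are related; in particular $X\cong X$. Two types with a
 common value have the same values.
\item Terms with a common value in $X$ have a common value in every value of $A$.
\item If $a\val t:X$ and $b\val u:X$, then $a$ and $b$ have a common value in $X$
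 if and only if $t\approx u$ is provable.
\end{enumerate}
\end{cor}
\pf
Apply Lemma~\ref{unique} with $\rho'=\rho$, and then closure. For 2, apply a
coercion to the common value.
\eop

\subsection{The validity theorem}\label{valid}

An environment on the variables of $\Gamma$ {\it fits} $\Gamma$ if, for each
assumption $x\in A$, it sends $x$ to an element $t:X$ with $A\val X$.
The context $\Gamma$ is {\it valid} if each of its types has a value in every
environment that fits the preceding assumptions. In a given environment,
\begin{list}{-}{}
\item $A=B\ \kappa$ {\it holds}, for a kind $\kappa$, if $A$ and $B$ have a common
 value of that kind (any code, a set code, a proposition or a small proposition,
 respectively);
\item $a=b\in A$ {\it holds} if $a$ and $b$ have a common value $t:X$ with
 $A\val X$.
\end{list}
We read $A\ \kappa$ as $A=A\ \kappa$, and $a\in A$ as $a=a\in A$. A judgement under
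$\Gamma$ is {\it valid} if $\Gamma$ is valid and the judgement holds in every
environment that fits $\Gamma$.

\begin{prop}\label{sound}
Every derivable judgement of \emtt\ or \emttdp\ is valid.
\end{prop}
\pf
By induction on derivations. The rule that extends a context preserves validity by
definition. In every other rule the context $\Gamma$ of the conclusion is an
initial part of a context in the premises, or is assumed well formed, so it is
valid. Fix $\rho$ fitting $\Gamma$.

Three remarks are used throughout. First, if $B\val X$ then $\rho,x:X$ fits
$\Gamma,x\in B$, so a premise with further assumptions can be used in such an
extension. The types of those assumptions have values, because the context of the
premise is valid. Second, by Corollary~\ref{choice}(2), a premise about terms can
be used in whichever value of their type we like. For a compound type we take a
direct value. Third, the clauses see only the values of the arguments of a
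constructor. Hence the argument for a formation, introduction or elimination rule
also proves its congruence rule, by starting from common values.

\smallskip
{\it General rules.} The rule for variables holds because $\rho$ fits $\Gamma$.
Reflexivity, symmetry and the inclusions between kinds are immediate. Transitivity
and the two conversion rules follow from Corollary~\ref{choice}.

\smallskip
{\it Formation.} Except for quotients, which are treated below, apply the clause
of the former to values of the premises, chosen of the kinds that the premises
state. The result has the required kind. For $\Eq$ this uses that $\approx$ is
small on set codes and on $\Omega$.

\smallskip
{\it Logic.} If $B$ has a proposition $P$ as a value, then $\true\in B$ holds if
and only if $P$ is provable. So each rule for falsum, a connective or a quantifier
becomes the same rule of \mtt. Here Lemma~\ref{subst} gives $C(b)\val P(t)$ from
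$C\val P(x)$ and $b\val t$. An inhabited proposition has a provable value, so it is
inhabited by $\true$. Any two of its proofs are equal by
Corollary~\ref{choice}(3). Introduction for $\Eq$ is reflexivity of $\approx$.
For elimination, a direct value of $\Eq(A,a,b)$ is $t\approx u$ with $a\val t:X$,
$b\val u:X$ and $A\val X$. It is provable by the premise, so $a=b\in A$ holds by
Corollary~\ref{choice}(3).

\smallskip
{\it The types $\No,\Ni,\Sigma,+,\List$.} Introductions are instances of their
clauses. For a pair $\langle b,c\rangle$ we take $b\val t:X$, and then take the
value of $c$ in $Y(t)$, which is a value of $C(b)$ by Lemma~\ref{subst}.

The five eliminations have one proof, which we write for lists. Take a direct value
$\List(X)$ of $\List(C)$, and a value $Z(z)$ of the family $L(z)$ in
$\rho,z:\List(X)$. By Lemma~\ref{subst}, the codes $Z(\epsilon)$, $Z(x)$ and
$Z(\cons(x,y))$ are values of $L(\epsilon)$, $L(x)$ and $L(\cons(x,y))$. So the
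premises give exactly the values $t,u,w$ that the clause requires. Then
$\El_{\List}(s,a,l)$ has a value in $Z(t)$, and $Z(t)$ is a value of $L(s)$.

By Lemma~\ref{subst}, the two sides of a computation rule have as values the two
sides of the same rule of \mtt. These are definitionally equal, hence related, and
Corollary~\ref{choice}(3) applies.

\smallskip
{\it Dependent products and function collections.} For introduction take
$B\val X$, and $C\val Y$ and $c\val u(x):Y$ in $\rho,x:X$, with $X$ and $Y$ of the
kinds stated in the premises (and $Y\equiv\Omega$ for a function collection).
Lemma~\ref{unique}, applied to $c$ and two copies of this environment, proves
$x\approx x'\rightarrow u(x)\approx u(x')$. So the clause for $\lambda$ applies.

For elimination, take $f\val t$ in a direct value $\Pi_{x\in X}Y$, and $b\val w:X$.
Then $\Ap(f,b)\val t\cdot w:Y(w)$, and $C(b)\val Y(w)$.
The two sides of the $\beta$-rule have the definitionally equal values
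$\langle\lambda x.u,p\rangle\cdot w$ and $u(w)$. The two sides of the $\eta$-rule
have the values $\langle\lambda x.\,t\cdot x,p\rangle$ and $t$, with $p$ obtained
from $\pi_2t$, and these have the same graph.

\smallskip
{\it Quotients.} For formation take $A\val X$ and $S\val R$, of the kinds stated in
the premises. By Lemma~\ref{subst}, the remaining premises say that $R$ is provably
an equivalence relation. So $X/R$ is a code and a value of $A/S$.

For the other rules take a direct value $X/R$. Introduction is an instance of its
clause. Since $X/R\cong X/R$, Lemma~\ref{coe}(3) gives
$[t]\approx[u]\leftrightarrow R(t,u)$. This validates both the rule for equality of
classes and effectiveness.

For elimination take $L(z)\val Z(z)$ in $\rho,z:X/R$, then $l\val u(x):Z([x])$ in
$\rho,x:X$, and $p\val[t]:X/R$. In $\rho,x:X,y:X,d:R(x,y)$ the terms $l(x)$ and
$l(y)$ have a common value by the last premise. They also have the values $u(x)$
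and $u(y)$. So $u(x)\approx u(y)$ by Lemma~\ref{unique}, which is the side
condition of the clause. Thus $\El_Q(p,l)\val u(t):Z([t])$, and $L(p)\val Z([t])$.
If $a\val t:X$, then $u(t)$ is a common value of $\El_Q([a],l)$ and $l(a)$.

\smallskip
{\it The collection $\pone$.} Introduction is an instance of its clause. Direct
values of $[B]$ and $[C]$ are small propositions $P,P'$ with $B\val P$ and
$C\val P'$. By Corollary~\ref{choice}(3), the judgement $[B]=[C]\in\pone$ holds if
and only if $P\leftrightarrow P'$ is provable, that is, if and only if
$\true\in B\leftrightarrow C$ holds. Finally, if $U\val t:\Omega$, then
$[\Eq(\pone,U,[\top])]$ has the value $t\leftrightarrow\top$, which is equivalent
to $t$.
\eop

It remains to read values in the quotient model. Let
$\Delta\equiv x_1\in X_1,\dots,x_n\in X_n$ be a context of codes, and write
$\bar x\approx\bar x'$ for the hypotheses $x_i\approx x_i'$. Call a code $X$ over
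$\Delta$ {\it extensional} if $X(\bar x)\cong X(\bar x')$ is provable from
$\bar x\approx\bar x'$. By the definition of $\cong$, the components of an
extensional code are extensional in their own contexts.

\begin{prop}\label{model}
Suppose that each $X_i$ is extensional over the preceding variables, and let $X,X'$
be extensional codes over $\Delta$.
\begin{enumerate}
\item The support $|X|$, with $\approx$ as equality and coercions as substitution
 morphisms, is an extensional dependent type. A term $t\in X$ is an extensional term
 if $\bar x\approx\bar x'$ implies $t(\bar x)\approx t(\bar x')$.
\item The constructors of codes act as the type formers of the quotient model.
\item If $X\cong X'$ is provable, every coercion from $X$ to $X'$ is a canonical
 isomorphism.
\end{enumerate}
\end{prop}
\pf
1. Lemma~\ref{coe} gives a coercion $\sigma:X(\bar x)\rightarrow X(\bar x')$ under
the hypotheses $\bar x\approx\bar x'$. Since $\sigma(y)\approx y$, we have
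$$\sigma(y)\approx y'\ \leftrightarrow\ y\approx y'.\eqno(**)$$
Applied to the $X_i$ in turn, this shows that $\bar x\approx\bar x'$ is equivalent
to the hypotheses in the definition of substitution morphisms. The four laws and
the claim about terms all follow by deleting each $\sigma$ with $(**)$.

2. For $\Sigma$, and for the extensionality condition in the support of $\Pi$, use
$(**)$. On a $\Pi$-code, pointwise equal functions have the same graph.
Conversely, if $f\approx g$, then for each $x$ there is $x'\approx x$ with
$f\cdot x\approx g\cdot x'\approx g\cdot x$. For quotients use Lemma~\ref{coe}(3).
Any two elements of $\No$ or of $\Ni$ are propositionally equal. The remaining
cases hold by definition.

3. A coercion preserves $\approx$ and has an inverse coercion, so it is an
isomorphism of extensional types. We use induction on the shape, for all contexts
at once. The coercions between components, including their substitution morphisms,
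are canonical by the induction hypothesis. The map that they induce in the
definition of canonical isomorphism is a coercion as constructed in
Lemma~\ref{coe}; for $\Pi$, take $\sigma\circ\tau_2$ as $c_2$. Every other coercion
is equal to it.
\eop

\begin{theorem}[validity of \emtt\ and \emttdp]
Under the clauses of definition~\ref{defval}, the context $\Gamma$ of a derivable
judgement of \emtt\ is interpreted by a context $\Gamma^I$ of extensional dependent
types of \mtt, and the following hold.
\begin{enumerate}
\item If $A\ \kappa\ [\Gamma]$ is derivable, then $A$ is interpreted by an
 extensional dependent type $A^I$ of kind $\kappa$ over $\Gamma^I$.
\item If $a\in A\ [\Gamma]$ is derivable, then $a$ is interpreted by an extensional
 term $a^I$ of $A^I$.
\item If $A=B\ \kappa\ [\Gamma]$ is derivable, then $A^I$ and $B^I$ are canonically
 isomorphic.
\item If $a=b\in A\ [\Gamma]$ is derivable, then $a^I$ and $b^I$ are provably equal
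 in $A^I$.
\end{enumerate}
The resulting arrows of \cqis\ depend neither on the derivations nor on the values
chosen. Thus $Int$ is well defined on derivable types and terms, and validates all
derivable equalities. The same holds for \emttdp, \mttdp\ and \cqdpis.
\end{theorem}
\pf
Let $\Gamma\equiv x_1\in A_1,\dots,x_n\in A_n$. It is valid by
Proposition~\ref{sound}, so we can successively take a value $X_i$ of $A_i$ in the
environment $x_1:X_1,\dots,x_{i-1}:X_{i-1}$. Let $\Gamma^I$ be the context of the
$X_i$. The environment $x_1:X_1,\dots,x_n:X_n$ fits $\Gamma$. In it,
Proposition~\ref{sound} provides a value $A^I$ of kind $\kappa$ in case 1, and a
value $a^I:A^I$ in case 2.

Apply Lemma~\ref{unique} to two copies of these environments, under the hypotheses
$\bar x\approx\bar x'$. It shows that the $X_i$ and $A^I$ are extensional codes,
and that $a^I(\bar x)\approx a^I(\bar x')$. So Proposition~\ref{model}(1) gives 1
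and 2. In cases 3 and 4 the two sides have a common value. By
Corollary~\ref{choice} we get $A^I\cong B^I$ and $a^I\approx b^I$ respectively, and
Proposition~\ref{model}(3) gives the canonical isomorphism.

Now take a second choice of values, marked by primes. By Lemma~\ref{unique},
corresponding values are related under the hypotheses $\bar x\approx\bar x'$.
Hence the two versions of $Sig(\Gamma)$, and those of $Sig(\Gamma,A)$, are closed
codes related by $\cong$. The coercions $c$ between them are canonical
isomorphisms. They commute with the projections and with the sections, since
$$\pi_1(cz)\approx\pi_1z\approx c(\pi_1z),\qquad
c\langle z,a^I(z)\rangle\approx\langle z,a^I(z)\rangle\approx
\langle cz,a'^I(cz)\rangle.$$
So both choices give the same arrows of \cqis. Equal types and equal terms have a
common value, and therefore receive the same arrow.
\eop

All the arguments are constructive. They turn a derivation in \emtt\ into
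derivations in \mtt, with no choice principle in either the theory or the
metatheory.

\section{Future work}

The recursion defining $\approx$ takes place outside \mtt. This is possible because
terms can affect the propositions in a type of \emtt, but never its shape.
A universe of sets at the extensional level would destroy this property, and our
proof does not cover such extensions. It would be interesting to know whether an
unconditional equality of the present kind also shortens the treatment of universes
in \cite{Pit26}.

\begin{thebibliography}{WST19}

\bibitem[Acz78]{Acz78}
P.~Aczel.
\newblock The type theoretic interpretation of constructive set theory.
\newblock In {\em Logic Colloquium '77}, pages 55--66. North-Holland, 1978.

\bibitem[AMS07]{AMS07}
T.~Altenkirch, C.~McBride, and W.~Swierstra.
\newblock Observational equality, now!
\newblock In {\em PLPV '07}, pages 57--68. ACM, 2007.

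\bibitem[CM24]{CM24}
M.~Contente and M.~E. Maietti.
\newblock The compatibility of the Minimalist Foundation with Homotopy Type Theory.
\newblock {\em Theoretical Computer Science}, 991:114421, 2024.

\bibitem[Hof95]{Hof95}
M.~Hofmann.
\newblock A simple model for quotient types.
\newblock In {\em Typed Lambda Calculi and Applications}, volume 902 of {\em LNCS},
pages 216--234. Springer, 1995.

\bibitem[Hof97]{Hof97}
M.~Hofmann.
\newblock {\em Extensional Constructs in Intensional Type Theory}.
\newblock Springer, 1997.

\bibitem[Mai09]{Mai09}
M.~E. Maietti.
\newblock A minimalist two-level foundation for constructive mathematics.
\newblock {\em Annals of Pure and Applied Logic}, 160(3):319--354, 2009.
arXiv:0811.2774.

\bibitem[MS05]{MS05}
M.~E. Maietti and G.~Sambin.
\newblock Toward a minimalist foundation for constructive mathematics.
\newblock In {\em From Sets and Types to Topology and Analysis}, pages 91--114.
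Oxford University Press, 2005.

\bibitem[MS25]{MS25}
M.~E. Maietti and P.~Sabelli.
\newblock Equiconsistency of the Minimalist Foundation with its classical version.
\newblock {\em Annals of Pure and Applied Logic}, 176:103524, 2025.

\bibitem[Our05]{Our05}
N.~Oury.
\newblock Extensionality in the Calculus of Constructions.
\newblock In {\em TPHOLs 2005}, volume 3603 of {\em LNCS}, pages 278--293.
Springer, 2005.

\bibitem[Pal19]{Pal19}
E.~Palmgren.
\newblock From type theory to setoids and back.
\newblock arXiv:1909.01414, 2019.

\bibitem[Pit26]{Pit26}
A.~M. Pitts.
\newblock Setoids in intensional type theory.
\newblock arXiv:2607.23671, 2026.

\bibitem[RRB23]{RRB23}
C.~Rothgang, F.~Rabe, and C.~Benzm\"uller.
\newblock Theorem proving in dependently-typed higher-order logic.
\newblock arXiv:2305.15382, 2023.

\bibitem[Str91]{Str91}
T.~Streicher.
\newblock {\em Semantics of Type Theory}.
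\newblock Birkh\"auser, 1991.

\bibitem[WST19]{WST19}
T.~Winterhalter, M.~Sozeau, and N.~Tabareau.
\newblock Eliminating reflection from type theory.
\newblock In {\em CPP 2019}, pages 91--103. ACM, 2019.

\end{thebibliography}

\end{document}
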